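# The Calabi–Matsushima theorem for weighted extremal metrics on klt varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Matsushima–Lichnerowicz–Calabi structure theorem to singular weighted extremal metrics with bounded volume density on compact Kähler varieties with klt singularities. In particular, the reduced automorphism group of a klt variety carrying such a constant scalar curvature Kähler (cscK) metric is reductive. For smooth conformally Kähler, Einstein–Maxwell metrics we also prove a theorem about the full automorphism group, rather than a centralizer.

## 1. Introduction

### Known results

Lahdili [L1, Theorem 1] proved the following for a $(K,q,a)$-extremal metric on a compact Kähler manifold. The connected group of isometries commuting with $K$ is maximal compact in $\mathrm{Aut}_0^K$, and $\mathrm{Aut}_0^K$ is reductive if the $(K,q,a)$-scalar curvature is constant. See also the independent work of Futaki–Ono [FO]. This extends theorems of Matsushima, Lichnerowicz and Calabi [Ca]. Lahdili later treated arbitrary positive weights [L2, Appendix B]. These results concern smooth manifolds, and only the centralizer of the torus defining the weights.

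On varieties with general klt singularities, such theorems are known for the second-order equations: Kähler–Einstein metrics [CDS, BBEGZ] and solitons [BWN, HL]. The proofs use Berndtsson's convexity theorem. For the fourth-order cscK equation they are known when the singularity of the metric has a prescribed local model, as for orbifolds or cone metrics [LZ].

Singular cscK and weighted cscK metrics on klt varieties have now been constructed from coercivity [PTT, PT, Liu]. No local model and no Ricci lower bound is known for these metrics. To my knowledge, even the reductivity theorem has not been proved for them.

### New results

Let $X$ be a compact connected normal Kähler variety of dimension $n\ge2$ with klt singularities, and let $U=X^{\rm reg}$. Fix a smooth Kähler form $\omega_0$. Fix also an adapted measure $\mu$, that is, the volume form on $U$ defined by a smooth Hermitian metric on $K_X$.

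A *singular Kähler metric* is a Kähler form $\omega=\omega_0+i\partial\bar\partial\varphi$ on $U$ with $\varphi$ smooth and bounded. It has *bounded density* if
$$G=\log(\omega^n/\mu)$$
is bounded. This holds for smooth metrics and singular Kähler–Einstein metrics. It is also the bound produced by the Chen–Cheng method on klt varieties [Liu, Theorem 3.1]. We take it as a hypothesis.

Let $\mathfrak h$ be the Lie algebra of $\mathrm{Aut}_0(X)$. Let $\mathrm{Aut}_{\rm red}(X)$ be the identity component of the kernel of its action on the Albanese torus of a resolution, with Lie algebra $\mathfrak h_{\rm red}$. Let $T\subset\mathrm{Aut}_{\rm red}(X)$ be a compact torus preserving $\omega$, possibly trivial. A superscript $T$ denotes the connected centralizer.

The torus has a bounded moment map $m=(m_c):U\to\mathfrak t^*$ (Lemma 2). Let $v>0$ and $w$ be smooth near the closure of $m(U)$. The weighted scalar curvature, in half the normalization of [L2], is
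$$S_v=v(m)\operatorname{tr}\mathrm{Ric}(\omega)-2\sum v_c(m)\Delta m_c-\sum v_{cc'}(m)\langle\nabla m_c,\nabla m_{c'}\rangle ,$$
where $\operatorname{tr}=\operatorname{tr}_\omega$ and $\Delta=\operatorname{tr}i\partial\bar\partial$.

**Theorem A.** *Let $\omega$ have bounded density and satisfy $S_v=w(m)\,e$, where $e$ is a Hamiltonian of a Killing field $\Xi\in\mathfrak h_{\rm red}$. Assume that $w>0$, or that $e\equiv1$ and $w$ is arbitrary.*

1. *There is a decomposition*
$$\mathfrak h^T=\mathfrak a\oplus\mathfrak k\oplus J\mathfrak k\oplus\bigoplus_{\lambda>0}\mathfrak h^T_\lambda .$$
*Here $\mathfrak a$ consists of the parallel fields, $\mathfrak k$ consists of the Killing fields in $\mathfrak h_{\rm red}^T$, and $\operatorname{ad}\Xi=\lambda J$ on $\mathfrak h^T_\lambda$. The first three summands commute with $\Xi$.*
2. *The identity component of the stabilizer of $\omega$ in $\mathrm{Aut}_0^T(X)$ is a maximal compact subgroup.*
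3. *If $\Xi\in\mathfrak t$, for instance if $e\equiv1$, then $\mathfrak h^T$ is reductive and $\mathrm{Aut}^T_{\rm red}(X)$ is the complexification of a compact group of isometries.*

Theorem 1 of [L1] is the case where $X$ is smooth, $v=p^q$ and $w=p^{q-2}$, with $p>0$ the Killing potential of $K$. Taking $T$ trivial gives:

**Corollary.** *If $X$ admits a singular cscK metric with bounded density, then $\mathrm{Aut}_{\rm red}(X)$ is reductive.*

No smoothability, projectivity or condition on a resolution is assumed.

The second theorem strengthens [L1] in its original smooth setting, by going beyond the centralizer.

**Theorem B.** *Let $(X,g)$ be a compact Kähler manifold of dimension $n\geq 2$. Let $p>0$ be a Killing potential such that $\tilde g=p^{-2}g$ has constant scalar curvature $\tilde s$. Let $\operatorname{ind}(\tilde g)$ be the number of Laplace eigenvalues of $\tilde g$ in $(0,\tilde s/(2n-1))$, counted with multiplicity. If $L\supset\mathrm{Isom}_0(g)$ is a maximal compact subgroup of the full group $\mathrm{Aut}_0(X)$, then*
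$$\dim L-\dim\mathrm{Isom}_0(g)\le\operatorname{ind}(\tilde g).$$
*In particular, $\mathrm{Isom}_0(g)$ is maximal compact in $\mathrm{Aut}_0(X)$ if $\tilde s\le0$ or if $\tilde g$ is a Yamabe minimizer.*

### Method

The difficulty in Theorem A is to integrate by parts on the incomplete manifold $U$. We prove that holomorphy potentials have square-integrable Hessians. For this we approximate $\omega$ on a resolution so that the energy of the Ricci potential does not concentrate (§3). We then pass a truncated Bochner identity to the limit (§4).

The approximating equation is modelled on Berman's [Be]. The cohomological control of the exceptional divisors follows Guenancia [Gu]. The conformal weight in §4 is inspired by Chen–Cheng [CC]. Related analysis under a Ricci lower bound appears in [Sz, GSS].

## 2. Preliminaries

Subscripts $i,j$ denote components and covariant derivatives in a unitary frame. For real functions, $\langle\nabla f,\nabla f'\rangle=\operatorname{Re}f_if'_{\bar i}$. Unless otherwise indicated, integrals of functions and $L^p$ norms refer to $(U,\omega^n)$. We write $f\in W^{1,2}$ if $f,df\in L^2$. A $(1,0)$-field $V$ is identified with the real field $V+\bar V$.

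By averaging we take $\mu$ to be $T$-invariant. Its Ricci form $\eta=-i\partial\bar\partial\log\mu$ satisfies $\pm\eta\le C\omega_0$.

Let $Y\to X$ be a functorial log resolution which is an isomorphism over $U$, and write $Y\setminus U=\bigcup E_\alpha$. Let $\rho_\alpha$ be the squared norm of a defining section of $E_\alpha$. We use the following standard facts.

* We have $\mu=\prod\rho_\alpha^{d_\alpha}\,dV$, with $d_\alpha>-1$ and $dV$ a smooth volume form on $Y$.
* For suitable norms and constants $b_\alpha>0$, put $\Psi=\sum b_\alpha\log\rho_\alpha$. Then $\omega_Y=\omega_0+i\partial\bar\partial\Psi$ extends from $U$ to a Kähler form on $Y$.
* We have $E_\alpha\cdot[\omega_0]^{n-1}=0$, since $X$ is normal.
* Holomorphic functions on $U$ are constant. Holomorphic vector fields on $U$ extend to $X$ and lift to $Y$, tangent to each $E_\alpha$. In particular $\operatorname{div}_\mu V$ is smooth on $Y$ for $V\in\mathfrak h$.
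* Bedford–Taylor products with bounded potentials do not charge $Y\setminus U$. Their masses on $U$ are therefore intersection numbers.

### Cut-off functions

Let $\omega$ be any singular Kähler metric. The function $r=\varphi-\Psi+C\ge1$ is proper on $U$, and $i\partial\bar\partial r=\omega-\omega_Y$. Put $\chi_k=\chi(r/k)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

Let $\Theta$ be either $\omega^{n-1}$ or $\omega_0\wedge\omega^{n-2}$. For real $f$ write $[f]=i\partial f\wedge\bar\partial f\wedge\Theta$.

**Lemma 1.**

(a) *We have $\|\nabla\chi_k\|_2+\|\Delta\chi_k\|_1\to0$.*

(b) *If $f\ge0$ is locally Lipschitz and $\int([f]+f^2\omega\wedge\Theta)<\infty$, then $\int f^2[\chi_k]\to0$.*

*Proof.* We have
$$[\log r]\le(\omega-i\partial\bar\partial\log r)\wedge\Theta. \tag{1}$$
By Stokes' theorem, $i\partial\bar\partial\log r\wedge\Theta$ has nonnegative integral over every regular sublevel set of $r$. Hence $\int[\log r]<\infty$. Also $\Delta r\in L^1$ and $[\chi_k]\le C1_{\{r\ge k\}}[\log r]$. Part (a) follows by the chain rule.

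For compactly supported $f$, multiply (1) by $f^2$ and integrate by parts. This gives
$$\int f^2[\log r]\le4\int[f]+2\int f^2\omega\wedge\Theta .$$
For general $f$, apply this to $\chi_k\min(f,N)$, then let $k\to\infty$ and $N\to\infty$. We get $\int f^2[\log r]<\infty$, which implies (b). ∎

Testing against $\chi_k^2\bar f$ now shows that a function $f\in W^{1,2}$ is constant if $\Delta f=0$, and is zero if $\Delta f=f$.

### Holomorphy potentials

From now on $\omega$ has bounded density.

**Lemma 2.** *For each $V\in\mathfrak h$ there are a smooth function $h\in W^{1,2}$ and a holomorphic $1$-form $\sigma$ on $Y$ such that*
$$\iota_V\omega=i(\bar\partial h+\bar\sigma).$$
*Moreover $V,\sigma\in L^2$, and $\sigma=0$ if and only if $V\in\mathfrak h_{\rm red}$. If $V\in\mathfrak h_{\rm red}$ and $i(V-\bar V)$ is Killing, then $h$ can be taken real, and both $h$ and $(\operatorname{Re}V)\varphi$ are bounded.*

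*Proof.* Let $\gamma_z$, $z\in\mathbb C$, be the flow of $V$. On $Y$ write $\gamma_z^*\omega_0=\omega_0+i\partial\bar\partial\tau_z$, with $\tau$ real and smooth in all variables and $\tau_0=0$. Put $h_0=\partial_z\tau|_{z=0}$ and $h=h_0+V\varphi$. The $(0,1)$-form $\iota_V\omega_0-i\bar\partial h_0$ is closed on $Y$, so it equals $i\bar\sigma$ with $\sigma$ holomorphic. This gives the formula.

For any holomorphic $1$-form $\sigma'$ on $Y$, the constant $\sigma'(V)$ satisfies
$$\sigma'(V)\int_Y\omega_0^n=n\int_Yi\sigma'\wedge\bar\sigma\wedge\omega_0^{n-1}.$$
Thus $\sigma=0$ exactly when $V\in\mathfrak h_{\rm red}$. Also $|\sigma|^2\le C\operatorname{tr}\omega_Y\in L^1$.

The functions $z\mapsto\varphi(\gamma_zx)+C|z|^2$ are subharmonic and uniformly bounded on the unit disc. Their Dirichlet integrals on $|z|<1/2$ are therefore uniformly bounded. The ratio $\gamma_z^*\mu/\mu$ is smooth and positive on $\mathbb C\times Y$. Integrating in $x$ gives $V\varphi\in L^2(\mu)$, so $h\in L^2$.

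Next put $f_z=\varphi\circ\gamma_z-\varphi+\tau_z$, so that $\gamma_z^*\omega=\omega+i\partial\bar\partial f_z$. Integration by parts for bounded potentials gives
$$\frac1n\|\nabla f_z\|_2^2\le\int f_z(\omega^n-\gamma_z^*\omega^n)=\int(\varphi\circ\gamma_z+\varphi\circ\gamma_{-z}-2\varphi)\,\omega^n+O(|z|^2).$$
Average the last integrand over $|z|=\epsilon$. The result is at least $-C\epsilon^2$, by subharmonicity. Its $\mu$-integral is $O(\epsilon^2)$, by a change of variables and the smoothness of $\gamma_z^*\mu/\mu$. Since $\omega^n\le C\mu$, the average of $\|\nabla f_z\|_2^2$ is $O(\epsilon^2)$. Locally smoothly, $f_z=2\operatorname{Re}(zh)+O(|z|^2)$. Fatou's lemma gives $dh\in L^2$, and hence $V\in L^2$.

In the Killing case $\operatorname{Im}h$ is pluriharmonic and in $W^{1,2}$, hence constant, and we subtract it. Along the flow of $\operatorname{Re}V$, the function $h$ is nondecreasing and the derivative of $\varphi$ is $h+O(1)$. Integrating over the time intervals $[-1,0]$ and $[0,1]$ bounds $h$. ∎

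### A bounded function with large Laplacian

Write a basis of $\mathfrak t$ as $\xi_c=i(Z_c-\bar Z_c)$ with $Z_c=\nabla^{1,0}m_c$, so that $\iota_{\xi_c}\omega=-dm_c$. Set
$$\nu=v(m)\omega^n=e^F\mu,\qquad \mathcal R=\eta-i\partial\bar\partial F,\qquad \Delta_v=\Delta+\langle\nabla\log v(m),\nabla\,\cdot\,\rangle .$$
The function $F$ is bounded and $T$-invariant, and $\mathcal R$ is the Ricci form of $\nu$. The chain rule gives
$$S_v=v\operatorname{tr}\mathcal R-\sum v_c\Delta_vm_c,\qquad
\Delta_vm_c=\operatorname{div}_\nu Z_c=\operatorname{div}_\mu Z_c+\langle\nabla m_c,\nabla F\rangle. \tag{2}$$
Consequently
$$\Delta_vF=\operatorname{tr}\eta-\sum (v_c/v)\operatorname{div}_\mu Z_c-S_v/v. \tag{3}$$

Until the end of §5 we assume the hypotheses of Theorem A. By Lemma 2, $S_v$ is then bounded. Put
$$\mathcal V=1+\operatorname{tr}\omega_0+|\nabla F|^2+|\nabla m|^2 .$$
Since $G=F-\log v(m)$, equations (2) and (3) give
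$$|\eta|+|\nabla G|^2+|\Delta G|\le C\mathcal V. \tag{4}$$

**Lemma 3.** *There are a bounded smooth function $\theta$ on $U$ and constants $\epsilon,C>0$ with*
$$\Delta\theta\ge\mathcal V+\epsilon|\nabla\theta|^2-C. \tag{5}$$
*The functions $\Delta\theta$, $|\nabla\theta|^2$ and $\mathcal V$ are integrable. Also $\int\mathcal V|f|^2<\infty$ for every smooth $f\in W^{1,2}$.*

*Proof.* By (2), (3) and Lemma 2,
$$\Delta_v|m|^2\ge|\nabla m|^2-C|\nabla F|^2-C,$$
$$\Delta_vF^2\ge2|\nabla F|^2-C\operatorname{tr}\omega_0-C,\qquad \Delta_v(-\varphi)\ge\operatorname{tr}\omega_0-C.$$
So $\theta_0=|m|^2+A_1F^2-A_2\varphi$ satisfies $\Delta_v\theta_0\ge\mathcal V-C$ when $A_2\gg A_1\gg1$. It follows that $\Delta\theta_0\ge\mathcal V/2-C_1|\nabla\theta_0|^2-C$. A large multiple of $e^{(C_1+1)\theta_0}$ then satisfies (5).

Integrability follows by testing $\Delta\theta+C\ge0$ against $\chi_k$ and using Lemma 1(a). For compactly supported real $f$, multiplying (5) by $f^2$ and integrating by parts gives $\int\mathcal Vf^2\le C\int(|\nabla f|^2+f^2)$. Apply this to $\chi_kf$ and use Lemma 1(b). ∎

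## 3. Approximation without concentration

Call a sequence of positive measures on $Y$ *tight* if, for every $\epsilon>0$, the limsup of their masses outside some compact subset of $U$ is less than $\epsilon$. We use the following criterion. Suppose the densities converge locally uniformly on $U$, and the limsup of the total masses is at most the finite mass of the limit on $U$. Then the sequence is tight.

**Proposition 4.** *On $Y$ there are Kähler forms $\omega_l$, smooth functions $G_l$ and smooth forms $\eta_l$, for $l\geq 1$, such that:*

* $\mathrm{Ric}(\omega_l)=\eta_l-i\partial\bar\partial G_l$;
* *$(\omega_l,G_l,\eta_l)\to(\omega,G,\eta)$ in $C^\infty_{\rm loc}(U)$;*
* *the measures $(|\eta_l|_{\omega_l}+|\nabla G_l|^2_{\omega_l})\,\omega_l^n$ are tight.*

*Proof.* Fix $k$ and $\beta\ge1$. Put $M=1+\sup|G|$, $G'=(1-\chi_k)G$ and $\epsilon_k=\|\Delta G'\|_1$. By (4) and Lemmas 1 and 3, $\epsilon_k\to0$ as $k\to\infty$.

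**Step 1: an auxiliary equation.** For $0<t<1$ set
$$\omega_{0,t}=(1+t)\omega_0+t\omega_Y,\qquad\mu_t=\prod(\rho_\alpha+t)^{d_\alpha}dV,$$
$$\phi_t=\widetilde{\max}\,(\varphi+t\Psi,\,-\sup|\varphi|-2).$$
Here $\widetilde\max$ is a regularized maximum, equal to the maximum when its arguments differ by at least $1$. The functions $\phi_t$ are smooth on $Y$, $\omega_{0,t}$-psh and uniformly bounded. They converge to $\varphi$ in $C^\infty_{\rm loc}(U)$ as $t\to0$.

By the Aubin–Yau theorem there is a Kähler form $\Omega_t=\omega_{0,t}+i\partial\bar\partial\psi_t$ with
$$\Omega_t^n=e^{u_t+\chi_kG}\mu_t,\qquad u_t=\beta(\psi_t-\phi_t).$$

We recall the standard estimates, which are uniform in $t$ for fixed $k$ and $\beta$. The densities of $\mu_t$ are bounded in $L^{1+\epsilon}(Y)$ for some $\epsilon>0$. Integrating the equation, and using Jensen's inequality and compactness of normalized quasi-psh functions, bounds $|\sup\psi_t|$. The Kołodziej estimate for degenerating classes [EGZ, DP] then bounds $\|\psi_t\|_\infty$.

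Write $\Omega_t^n=e^{f^+-f^-}\omega_Y^n$, where
$$f^-=\beta\phi_t+\sum_{d_\alpha<0}|d_\alpha|\log(\rho_\alpha+t).$$
Then $f^\pm\le C$ and $i\partial\bar\partial f^\pm\ge-C\omega_Y$. Păun's form of the Aubin–Yau inequality (see [BBEGZ, Appendix B]) gives
$$\Delta_{\Omega_t}(\log\operatorname{tr}_{\omega_Y}\Omega_t+f^-)\ge-C_2\operatorname{tr}_{\Omega_t}\omega_Y .$$
Add $(C_2+1)(\Psi-\psi_t)$ to the function on the left and apply the maximum principle. This bounds $\operatorname{tr}_{\omega_Y}\Omega_t$ locally on $U$.

By the Evans–Krylov and Schauder estimates, $\psi_t\to\psi$ in $C^\infty_{\rm loc}(U)$ along a sequence $t\to0$. The limit $\Omega=\omega_0+i\partial\bar\partial\psi$ is a singular Kähler metric, and
$$\Omega^n=e^y\omega^n,\qquad y=u-G',\qquad u=\beta(\psi-\varphi).$$

**Step 2: estimates independent of $\beta$.** Applying $x-1\ge\log x$ to eigenvalues gives
$$\Delta u\ge\beta y,\qquad\Delta_\Omega(-u)\ge-\beta y .$$
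Suppose $f$ is bounded and $\Delta f\ge\beta f-H$ with $0\le H\in L^1$. Kato's inequality gives $\Delta f_+\ge\beta f_+-H$ as distributions. Lemma 1(a) then gives $\beta\int f_+\le\int H$.

Apply this to $u-M$, to $-u-M$ (using the metric $\Omega$), and to $y$. We obtain
$$|u|\le M,\qquad\beta\int y_+\le\epsilon_k .$$
Since $\int(e^y-1)=0$, it follows that $\beta\int|e^y-1|\le2e^{2M}\epsilon_k$.

Integration by parts on $Y$ gives
$$\frac1n\int_Y|\nabla u_t|^2_{\Omega_t}\Omega_t^n\le\beta\int_Yu_t\big((\omega_{0,t}+i\partial\bar\partial\phi_t)^n-\Omega_t^n\big).$$
Both families of measures on the right are tight, and $u_t$ is bounded uniformly in $t$. So the right side tends to $\beta\int u(1-e^y)$. Hence
$$\limsup_{t\to0}\int_Y|\nabla u_t|^2_{\Omega_t}\Omega_t^n\le2nMe^{2M}\epsilon_k. \tag{6}$$

**Step 3: as $\beta\to\infty$, $u\to0$ in $C^\infty_{\rm loc}(\{r<k\})$.** On this set $G'=0$, so
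$$\log\frac{(\omega+\beta^{-1}i\partial\bar\partial u)^n}{\omega^n}=u. \tag{7}$$
On a coordinate ball $\{|z|\le1\}$ in this set, let $B=Me^{\delta\sqrt\beta(|z|^2-1)}$. For small fixed $\delta>0$ and large $\beta$ we have $|\beta^{-1}i\partial\bar\partial B|\le C\delta^2B$. So the left side of (7), evaluated at $\pm B$, has absolute value at most $B$. The maximum principle gives $|u|\le B$. Thus $u$ is exponentially small in $\sqrt\beta$ on smaller balls.

Rescale balls of radius $\beta^{-1/2}$ to unit size. Equation (7) becomes
$$\det(g_{i\bar j}+u_{i\bar j})/\det(g_{i\bar j})-e^u=0,$$
with uniformly smooth coefficients. Extend the determinant ratio to all Hessians as the product of the positive parts of the relative eigenvalues. The resulting operator is degenerate elliptic. It is smooth and uniformly elliptic near the zero solution.

For such operators, Savin's theorem [Sa, Theorem 1.1] says that a solution with sufficiently small sup norm has small $C^{2,\alpha}$ norm on the half ball. Schauder estimates then bound each rescaled derivative of $u$ by a constant times $\sup|u|$. Undoing the scaling costs only powers of $\beta$, which proves the claim.

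**Step 4: a diagonal sequence.** As $\beta\to\infty$, $\psi\to\varphi$ uniformly, so $\Omega^{n-1}\to\omega^{n-1}$ weakly. Since $\chi_kG$ is smooth with compact support,
$$\|\nabla(\chi_kG)\|_{L^2(\Omega)}\to\|\nabla(\chi_kG)\|_2 .$$
Choose $k=l$, then $\beta$ large, then $t=t_l$ small. Set
$$\omega_l=\Omega_t,\qquad G_l=u_t+\chi_lG,\qquad\eta_l=-i\partial\bar\partial\log\mu_t.$$
By Step 3 we can arrange local smooth convergence. By (6) and the triangle inequality we can also arrange
$$\limsup_l\|\nabla G_l\|_{L^2(\omega_l)}\le\lim_l\|\nabla(\chi_lG)\|_2=\|\nabla G\|_2.$$
So the measures $|\nabla G_l|^2_{\omega_l}\omega_l^n$ are tight.

For a fixed large $C$, the forms $\Gamma_{\alpha,l}=C\omega_Y+i\partial\bar\partial\log(\rho_\alpha+t_l)$ are positive. The mass of $\Gamma_{\alpha,l}\wedge\omega_l^{n-1}$ tends to $C[\omega_Y][\omega_0]^{n-1}$. The local limit of these measures has mass
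$$(C[\omega_Y]-2\pi E_\alpha)\cdot[\omega_0]^{n-1}=C[\omega_Y][\omega_0]^{n-1}$$
on $U$. They are therefore tight, and so are the measures $\omega_Y\wedge\omega_l^{n-1}$. Since $\pm\eta_l\le C'(\omega_Y+\sum_\alpha\Gamma_{\alpha,l})$, the proposition follows. ∎

## 4. Square-integrability of Hessians

Let $\mathcal W$ be the space of smooth tensors $s$ on $U$ with $\int(|\nabla s|^2+\mathcal V|s|^2)<\infty$.

Choose $k(l)\to\infty$ so slowly that, for large $l$, we have $\frac12\omega\le\omega_l\le2\omega$ on the support of $\chi_{k(l)}$.

**Proposition 5.** *Let $s_l$ be smooth sections of $T^{1,0}Y$ or of its dual. Suppose that $s_l\to s$ in $C^\infty_{\rm loc}(U)$, that $s\in L^2$, and that $\|\bar\partial s_l\|_{L^2(\omega_l)}$ is bounded. Then $s\in\mathcal W$.*

*Proof.* We first work on $(Y,\omega_l)$, writing $s$ for $s_l$. Multiply the bundle metric by $e^{\theta_l}$, where $\theta_l$ is a smooth function to be chosen. The Chern connection is $D=D'+D''=\nabla+\partial\theta_l$. Its mean curvature is
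$$\mathcal K=\sum_i[D_i,D_{\bar i}]=\pm\mathrm{Ric}(\omega_l)-\Delta_{\omega_l}\theta_l ,$$
with the minus sign, and a transpose, for the dual bundle.

Fix $N>0$. Using the new bundle metric, put
$$\kappa=(1+|s|^2/N)^{-1},\qquad\zeta=\kappa|s|^2\le N,\qquad P=\kappa\langle\cdot,s\rangle s,$$
$$Q(\tau)=\kappa|\tau|^2-\frac{\kappa^2}{N}|\langle\tau,s\rangle|^2=\kappa|\tau^\perp|^2+\kappa^2|\tau^\parallel|^2 .$$
The splitting of $\tau$ is relative to $\mathbb Cs$. Extend $Q$ to bundle-valued $1$-forms by summing over a unitary frame. Direct differentiation gives
$$\nabla_i\big(\kappa\langle D_{\bar i}s,s\rangle\big)-\nabla_{\bar i}\big(\kappa\langle D_is,s\rangle\big)=\kappa\langle\mathcal Ks,s\rangle+Q(D''s)-Q(D's). \tag{8}$$
The two terms containing $\langle D_is,s\rangle\langle D_{\bar i}s,s\rangle$ cancel.

Let $\tau$ be the derivative of $s$ in a real direction. The corresponding derivative of $P$ has squared norm at most
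$$2\kappa^2|s|^2|\tau^\perp|^2+4\kappa^4|s|^2|\tau^\parallel|^2\le4\zeta Q(\tau).$$
The connections $D$ and $\nabla$ agree on endomorphisms, and $\zeta=\operatorname{trace}P$. Hence
$$|\nabla P|^2+|\nabla\zeta|^2\le C_n\,\zeta\,Q(Ds). \tag{9}$$

Now integrate (8) over $Y$. The Ricci term is a contraction of $\eta_l-i\partial\bar\partial G_l$ with $P$. Integrate the $G_l$ term by parts once, and use (9) and Young's inequality. With a dimensional constant $c_n$, and all integrals taken against $\omega_l^n$, we obtain
$$\frac12\int Q(Ds)\le2\int|D''s|^2+c_n\int\zeta(|\eta_l|+|\nabla G_l|^2)+\int\langle\nabla\theta_l,\nabla\zeta\rangle. \tag{10}$$

By (4), we can multiply the function $\theta$ of Lemma 3 by a constant so that, with new constants $\epsilon$ and $C$,
$$\Delta\theta\ge c_n(|\eta|+|\nabla G|^2)+\mathcal V+\epsilon|\nabla\theta|^2-C. \tag{11}$$
Take $\theta_l=\chi_{k(l)}\theta$. These functions are uniformly bounded. Since $\nabla(\chi_k\theta)\to\nabla\theta$ in $L^2$, the measures $|\nabla\theta_l|^2_{\omega_l}\omega_l^n$ are tight.

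For fixed $N$, (9) and (10) bound $\int Q(Ds_l)$ and $\int|\nabla\zeta|^2$ independently of $l$. By tightness and Cauchy–Schwarz, the last two integrals in (10) converge to the corresponding integrals on $U$. The first term on the right is bounded independently of both $l$ and $N$. Fatou's lemma therefore gives, for the limit section on $U$,
$$\frac12\int Q(Ds)\le C+c_n\int\zeta(|\eta|+|\nabla G|^2)+\int\langle\nabla\theta,\nabla\zeta\rangle .$$

Here $\zeta$ is bounded, $\nabla\zeta,\nabla\theta\in L^2$ and $\Delta\theta\in L^1$. By Lemma 1(a), the last integral equals $-\int\zeta\Delta\theta$. Now (11) gives
$$\frac12\int Q(Ds)+\int\zeta(\mathcal V+\epsilon|\nabla\theta|^2)\le C+C\int|s|^2,$$
with $C$ independent of $N$. Let $N\to\infty$. Since $\theta$ is bounded and $\nabla s=Ds-\partial\theta\otimes s$, we conclude that $s\in\mathcal W$. ∎

**Corollary 6.** *If $h\in W^{1,2}$ is smooth and $\Delta h\in L^2$, then $h,dh\in\mathcal W$. In the setting of Lemma 2, all of $V,\sigma,h,dh$ belong to $\mathcal W$.*

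*Proof.* On $Y$ solve
$$(1-\Delta_{\omega_l})h_l=\chi_{k(l)}(h-\Delta h).$$
The right sides are bounded in $L^2(\omega_l)$. So are $h_l$, $dh_l$ and $\Delta_{\omega_l}h_l$. By interior estimates, a subsequence converges in $C^\infty_{\rm loc}(U)$ to some $h'\in W^{1,2}$ with $(1-\Delta)(h'-h)=0$. Hence $h'=h$.

On a compact Kähler manifold, $\|\partial\bar\partial h_l\|_{L^2}=\|\Delta_{\omega_l}h_l\|_{L^2}$. Proposition 5 thus applies to $\partial h_l$ and $\partial\bar h_l$, and gives $dh\in\mathcal W$. Lemma 3 gives $h\in\mathcal W$.

In the setting of Lemma 2, apply Proposition 5 to the constant sequences $V$ and $\sigma$. Then $\Delta h=\operatorname{div}_{\omega^n}V\in L^2$, and the first assertion applies. ∎

## 5. Proof of Theorem A

**Proposition 7.** *Let $a\in\mathcal W$ be a closed complex $1$-form with $a(\Xi)\in L^2$. Let $f$ be a function with $f,df\in\mathcal W$. Suppose $a(\xi_c)=df(\xi_c)=0$ for all $c$. Then*
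$$\int(a_{\bar i\bar j}f_{ij}-a_{ij}f_{\bar i\bar j})\,\nu=i\int f\,a(\Xi)\,w(m)\,\omega^n. \tag{12}$$

*Proof.* For a $1$-form $a$, put $a'=a_{\bar i}\partial_i$ and $a''=a_i\partial_{\bar i}$. In holomorphic coordinates, $\operatorname{div}_\nu A=\partial_iA^i+A^i\partial_i\log\nu$. Differentiating this formula gives, for closed forms $a$ and $b$,
$$\operatorname{div}_\nu\big(\nabla_{b''}a'-(\operatorname{div}_\nu a')b''\big)=a_{\bar i\bar j}b_{ij}-\operatorname{div}_\nu a'\operatorname{div}_\nu b''+\mathcal R_{i\bar j}a_{\bar i}b_j. \tag{13}$$
Take $b=df$. The hypotheses imply $\operatorname{div}_\nu a'=\operatorname{div}_\nu a''$, and likewise for $b$.

The vector field in (13) is bounded by $|b|$ times an $L^2$ function. By Lemma 1(b), the integral of its divergence against $\chi_k\nu$ tends to zero. Subtracting the same identity with $a$ and $b$ exchanged, we find that the left side of (12) equals
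$$\lim_k\int\chi_k\,\mathcal R_{i\bar j}\gamma_{j\bar i}\,\nu,\qquad\text{where }\gamma=a\wedge b,\quad\gamma_{j\bar i}=a_jb_{\bar i}-a_{\bar i}b_j .$$

For a closed $(1,1)$-form $\vartheta$ with moment map $m^\vartheta$, define
$$\Phi_\vartheta=(n-1)v\,\vartheta\wedge\omega^{n-2}+\sum v_c\,m_c^\vartheta\,\omega^{n-1}.$$
From $\iota_{\xi_c}\vartheta=-dm_c^\vartheta$ we get
$$d\Phi_\vartheta=-\frac1n\sum_c\Big(v_c\operatorname{tr}\vartheta+\sum_{c'}v_{cc'}m^\vartheta_{c'}\Big)\iota_{\xi_c}\omega^n. \tag{14}$$
The form $\mathcal R$ has moment map $-\operatorname{div}_\nu Z_c$. By (2) and the usual trace identity for $(1,1)$-forms,
$$(S_v\gamma_{j\bar j}-v\,\mathcal R_{i\bar j}\gamma_{j\bar i})\,\omega^n=n\,i\gamma\wedge\Phi_{\mathcal R}. \tag{15}$$

We claim that $\int\chi_k\gamma\wedge\Phi_{\mathcal R}\to0$. Write $\mathcal R=\eta+d\Lambda$, where $\Lambda=\frac i2(\partial F-\bar\partial F)$. The two summands have moment maps $-\operatorname{div}_\mu Z_c$ and $\Lambda(\xi_c)$, and $\Phi_{\mathcal R}=\Phi_\eta+\Phi_{d\Lambda}$.

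By (14) and $a(\xi_c)=0$, we have $a\wedge d\Phi_\eta=0$. Hence $\gamma\wedge\Phi_\eta=-d(fa\wedge\Phi_\eta)$. Since $\pm\eta\le C\omega_0$ and $m^\eta$ is bounded, Stokes and Cauchy–Schwarz give
$$\Big|\int\chi_k\gamma\wedge\Phi_\eta\Big|\le C\Big(\int\mathcal V|a|^2\Big)^{1/2}\sum_\Theta\Big(\int|f|^2[\chi_k]\Big)^{1/2}.$$
The sum is over the two choices of $\Theta$. It tends to zero by Lemma 1(b), because $\int\mathcal V(|f|^2+|df|^2)<\infty$.

For the other summand, contract the zero $(2n+1)$-form $\gamma\wedge\Lambda\wedge\omega^{n-1}$ with $\xi_c$. This yields
$$\gamma\wedge\Phi_{d\Lambda}=(n-1)\,d(v\,\gamma\wedge\Lambda\wedge\omega^{n-2}).$$
Its integral against $\chi_k$ is at most $C\big\||a|\nabla\chi_k\big\|_2\big\||b|\nabla F\big\|_2$ in absolute value. This tends to zero, proving the claim.

By (15), the left side of (12) therefore equals $\int S_v(a_jf_{\bar j}-a_{\bar j}f_j)$. Integrate by parts once more. The cut-off error vanishes because $S_v$ is bounded, and we obtain
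$$-\int f\big(a_j(S_v)_{\bar j}-a_{\bar j}(S_v)_j\big).$$
Substitute $S_v=w(m)e$. The derivatives of $w(m)$ contribute nothing, since $a(\xi_c)=0$. Finally $a_je_{\bar j}-a_{\bar j}e_j=-i\,a(\Xi)$, which gives (12). ∎

### Part 1

Let $V\in\mathfrak h^T$, with $h$ and $\sigma$ as in Lemma 2. Holomorphic forms on $Y$ are invariant under $\mathrm{Aut}_0(X)$. So for $t\in T$, the function $h\circ t-h$ is holomorphic, hence constant. These constants define a continuous homomorphism $T\to\mathbb C$, which must vanish. Thus $h$ is $T$-invariant. Also $\sigma$ annihilates $\mathfrak t$ and $\Xi$, since these lie in $\mathfrak h_{\rm red}$.

By Corollary 6 we may apply (12) to $a=\bar\sigma$ and $f=\bar h$. Since $V$ is holomorphic, $\bar\sigma_{\bar i\bar j}=-h_{\bar i\bar j}$. Therefore
$$\int|h_{\bar i\bar j}|^2\,\nu=0 .$$
So $\nabla^{1,0}h$ is holomorphic and $\sigma$ is parallel.

A holomorphic field $\nabla^{1,0}f$ with $f\in W^{1,2}$ lies in $\mathfrak h_{\rm red}$. Indeed, $f$ differs from the potential given by Lemma 2 by a harmonic function in $W^{1,2}$, hence by a constant. Similarly, the potential of a parallel field is harmonic, hence constant. It follows that $\mathfrak a\cap\mathfrak h_{\rm red}=0$, and that $\mathfrak a$ commutes with every holomorphic Killing field. We have shown that
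$$\mathfrak h^T=\mathfrak a\oplus\mathfrak h_{\rm red}^T.$$

Let $\mathcal P$ be the finite-dimensional space of potentials of elements of $\mathfrak h^T_{\rm red}$, so that $\mathcal P/\mathbb C\cong\mathfrak h^T_{\rm red}$. Since $e$ is $T$-invariant, $\Xi$ preserves $\mathcal P$. For $h,h'\in\mathcal P$, apply (12) to $a=dh$ and $f=\overline{h'}$:
$$\int h_{ij}\overline{h'_{ij}}\,\nu=\int(-i\Xi h)\,\overline{h'}\,w(m)\,\omega^n. \tag{16}$$
If $w>0$, this shows that $-i\Xi$ is a nonnegative Hermitian operator on $\mathcal P$. If $e\equiv1$, that operator is zero. In both cases (16) identifies its kernel with $\{h\in\mathcal P:h_{ij}=0\}$.

This kernel is the largest subspace of $\mathcal P$ closed under conjugation. It is thus the complexification of the space of real Killing potentials in $\mathcal P$, and gives $\mathfrak k\oplus J\mathfrak k$. The eigenspaces with $\lambda>0$ give the $\mathfrak h^T_\lambda$. By Lemma 2, the Killing fields in $\mathfrak h^T$ are exactly $\mathfrak a\oplus\mathfrak k$.

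### Part 2

The isometry group of a connected Riemannian manifold acts properly, whether or not the metric is complete (van Dantzig–van der Waerden). If $\mathrm{Isom}(U,\omega)$ were noncompact, a small ball would have infinitely many disjoint translates. This is impossible because $U$ has finite volume.

So the identity component $I$ of the group of holomorphic isometries of $U$ commuting with $T$ is compact. Its vector fields extend to $X$. Hence $I$ is the connected stabilizer of $\omega$ in $\mathrm{Aut}_0^T(X)$, with Lie algebra $\mathfrak a\oplus\mathfrak k$.

We now argue as Calabi did. Let $L\supset I$ be a compact connected subgroup of $\mathrm{Aut}_0^T(X)$. Its Lie algebra $\mathfrak l$ contains $\Xi$, so it splits under $(\operatorname{ad}\Xi)^2$. A nonzero element of $\mathfrak l\cap\mathfrak h^T_\lambda$ with $\lambda>0$ would have a nonzero nilpotent adjoint action. This is impossible in a compact group. A nonzero element of $\mathfrak l\cap J\mathfrak k$ would be a gradient field on $U$ with recurrent flow, which is also impossible. Thus $L=I$. Maximal compact subgroups of a connected Lie group are connected, so $I$ is maximal compact.

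### Part 3

If $\Xi\in\mathfrak t$, then all the $\mathfrak h^T_\lambda$ with $\lambda>0$ vanish. So $\mathfrak h^T=\mathfrak a\oplus\mathfrak k^{\mathbb C}$ with $\mathfrak a$ central, and this algebra is reductive.

The compact group $I'=(I\cap\mathrm{Aut}_{\rm red}(X))_0$ has Lie algebra $\mathfrak k$. The homomorphism $(I')^{\mathbb C}\to\mathrm{Aut}^T_{\rm red}(X)$ is therefore a covering. Suppose $k\exp(J\xi)$ is in its kernel, with $k\in I'$ and $\xi\in\mathfrak k$. Then the time-one map of the gradient field $J\xi$ lies in a compact group. Recurrence forces $\xi=0$, and then $k=1$. ∎

## 6. Proof of Theorem B

Now $X$ is smooth. Let $K=J\operatorname{grad}_gp$, and let $T$ be the closure of its flow. The scalar curvature condition is $S_v=w$, with
$$v=p^{1-2n},\qquad w=\tfrac12\tilde s\,p^{-1-2n};$$
see [L1, §1]. Put $\ell=\log v$. On weights, primes denote derivatives in $p$.

Decompose $\mathfrak h=\bigoplus_{\lambda\in\mathbb R}\mathfrak h_\lambda$, where $\operatorname{ad}K=i\lambda$ on $\mathfrak h_\lambda$. For $\lambda\ne0$, the space $\mathfrak h_\lambda$ consists of commutators, so it lies in $\mathfrak h_{\rm red}$. Each of its elements has a unique potential $h$ with $Kh=i\lambda h$.

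Take $a=dh$ and $b=d\bar h$. Then
$$\operatorname{div}_\nu a'=\Delta_vh-\tfrac12\lambda\ell'h,\qquad\operatorname{div}_\nu a''=\Delta_vh+\tfrac12\lambda\ell'h.$$
Formulas (13)–(15) are pointwise and do not require $a(K)=0$. By Stokes' theorem, (14), (15) and (2),
$$\int\mathcal R_{i\bar j}\gamma_{j\bar i}\,\nu=-\lambda\int(w'-v'\operatorname{tr}\mathcal R+v''\Delta_vp)|h|^2\omega^n=-\lambda\int\big((w/v)'+\ell''\Delta_vp\big)|h|^2\nu .$$
Antisymmetrize (13), integrate, and use $h_{\bar i\bar j}=0$. This gives
$$\int|h_{ij}|^2\nu=\lambda\int\Big(2\ell'\operatorname{Re}(\bar h\Delta_vh)+\big((w/v)'+\ell''\Delta_vp\big)|h|^2\Big)\nu .$$
Substitute $h=pu$, $\ell'=(1-2n)/p$ and $(w/v)'=-\tilde sp^{-3}$, and integrate by parts. The terms containing $\Delta_vp$ cancel, leaving
$$\int|h_{ij}|^2\nu=\lambda\,\mathcal Y(h/p),\qquad\mathcal Y(u)=\int\big((2n-1)|du|^2_{\tilde g}-\tilde s|u|^2\big)p^{-2n}\omega^n. \tag{17}$$
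On functions of $\tilde g$-mean zero, $\mathcal Y$ is a positive multiple of the second variation of the Yamabe functional. Its index there is $\operatorname{ind}(\tilde g)$.

Let $\mathfrak i$ be the Lie algebra of $\mathrm{Isom}_0(g)$. For $\lambda<0$, (17) shows that $h\mapsto\mathcal Y(h/p)$ is negative semidefinite on $\mathfrak h_\lambda$. Its null space $\mathfrak n_\lambda$ consists of the elements with $h_{ij}=0$, so $\mathfrak n_\lambda\subset\mathfrak i+J\mathfrak i$.

Functions of nonzero $K$-weight have mean zero. Distinct weights are $\mathcal Y$-orthogonal, and conjugation reverses the weight. Counting the functions $h/p$ together with their conjugates gives
$$2\sum_{\lambda<0}\dim_{\mathbb C}(\mathfrak h_\lambda/\mathfrak n_\lambda)\le\operatorname{ind}(\tilde g). \tag{18}$$

Let $\mathfrak l$ be the Lie algebra of $L$. Let $\mathfrak l_\lambda$ and $\mathfrak i_\lambda$ be the weight spaces of $\mathfrak l\otimes\mathbb C$ and $\mathfrak i\otimes\mathbb C$. Theorem A(2) gives $\mathfrak l_0=\mathfrak i_0$.

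An element of $\mathfrak l\cap J\mathfrak l$ acts semisimply on $\mathfrak h$, with eigenvalues that are both real and imaginary. It is therefore central. So the kernel of $\mathfrak l\otimes\mathbb C\to\mathfrak h$ has weight zero. Consequently $\mathfrak l_\lambda/\mathfrak i_\lambda$ injects into $\mathfrak h_\lambda/\mathfrak n_\lambda$ for $\lambda<0$. Since
$$\dim\mathfrak l-\dim\mathfrak i=2\sum_{\lambda<0}\dim_{\mathbb C}(\mathfrak l_\lambda/\mathfrak i_\lambda),$$
the theorem follows from (18). ∎

## References

* [Be] R. Berman, *From Monge–Ampère equations to envelopes and geodesic rays in the zero temperature limit*, Math. Z. 291 (2019).
* [BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. Reine Angew. Math. 751 (2019).
* [BWN] R. Berman, D. Witt Nyström, *Complex optimal transport and the pluripotential theory of Kähler–Ricci solitons*, arXiv:1401.8264.
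* [Ca] E. Calabi, *Extremal Kähler metrics II*, in Differential Geometry and Complex Analysis, Springer, 1985.
* [CC] X. Chen, J. Cheng, *On the constant scalar curvature Kähler metrics (I), (II)*, J. Amer. Math. Soc. 34 (2021).
* [CDS] X. Chen, S. Donaldson, S. Sun, *Kähler–Einstein metrics on Fano manifolds III*, J. Amer. Math. Soc. 28 (2015).
* [DP] J.-P. Demailly, N. Pali, *Degenerate complex Monge–Ampère equations over compact Kähler manifolds*, Internat. J. Math. 21 (2010).
* [EGZ] P. Eyssidieux, V. Guedj, A. Zeriahi, *A priori $L^\infty$-estimates for degenerate complex Monge–Ampère equations*, IMRN (2008).
* [FO] A. Futaki, H. Ono, *Conformally Einstein–Maxwell Kähler metrics and structure of the automorphism group*, arXiv:1708.01958.
* [GSS] B. Guo, J. Song, J. Sturm, *Ricci entropy, RCD structures and Kähler spaces*, arXiv:2609.28986.
* [Gu] H. Guenancia, *Semistability of the tangent sheaf of singular varieties*, Algebr. Geom. 3 (2016).
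* [HL] J. Han, C. Li, *On the Yau–Tian–Donaldson conjecture for generalized Kähler–Ricci soliton equations*, Comm. Pure Appl. Math. 76 (2023).
* [L1] A. Lahdili, *Automorphisms and deformations of conformally Kähler, Einstein–Maxwell metrics*, arXiv:1708.01507.
* [L2] A. Lahdili, *Kähler metrics with constant weighted scalar curvature and weighted K-stability*, arXiv:1808.07811.
* [Liu] Y. Liu, *Existence of singular cscK metrics on klt varieties*, arXiv:2611.40313.
* [LZ] L. Li, K. Zheng, *Uniqueness of constant scalar curvature Kähler metrics with cone singularities I: reductivity*, Math. Ann. 373 (2019).
* [PT] C.-M. Pan, T. D. Tô, *Weighted cscK metrics on Kähler varieties*, arXiv:2412.07968.
* [PTT] C.-M. Pan, T. D. Tô, A. Trusiani, *Singular cscK metrics on smoothable varieties*, arXiv:2312.13653.
* [Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).
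* [Sz] G. Székelyhidi, *Singular Kähler–Einstein metrics and RCD spaces*, preprint, 2024.
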